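\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PVI}{${\rm P}_{\rm VI}$}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}

\begin{document}

\noindent
{\bf Discrete Painlev\'e equations for averages over $U(N)$ by integration by parts}

\vspace{5mm}
{\small
\begin{quote}
Forrester and Witte showed that the reflection coefficients of a generalised
Jacobi weight on the unit circle with three singularities are governed by
either of two discrete Painlev\'e systems of type $D^{(1)}_4\to D^{(1)}_5$. We
give a short and self-contained proof, valid for complex exponents and an
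arbitrary jump in the weight. The rule for integration by parts is split into
linear functionals, one for each non-zero singularity, and these are applied to
the products $z^{-n}P_n^2$ and $z^{1-n}P_nP_{n-1}$ of the orthogonal
polynomials. The resulting numbers give the Painlev\'e variables directly. One
equation of each system is then the three-term recurrence, and the other is a
product of four numbers grouped in two ways. No associated functions,
differential equations for the polynomials or compatibility conditions are
used. The same argument gives difference equations for any number of
singularities.
\end{quote}
}

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $z_1,\dots,z_N$ be the eigenvalues of a Haar distributed matrix from
$U(N)$, and let $w$ be a function on the unit circle $\TT$ with Fourier
coefficients $w_k$. A classical identity \cite{Sz} expresses the average of
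$\prod_l w(z_l)$ as a Toeplitz determinant,
\begin{equation}\label{Toep}
  I_N:=\Big\langle\prod_{l=1}^N w(z_l)\Big\rangle_{U(N)}
  =\det[w_{j-k}]_{j,k=1,\dots,N}.
\end{equation}
We are concerned with the weight
\begin{equation}\label{wgt}
  w(z)=t^{-\mu}z^{-\mu-\omega}(1+z)^{2\omega_1}(1+tz)^{2\mu}
  \begin{cases}
    1 & \theta\notin(\pi-\phi,\pi)\\
    1-\xi & \theta\in(\pi-\phi,\pi)
  \end{cases},
\end{equation}
where $z=e^{i\theta}$ with $-\pi<\theta\le\pi$, $t=e^{i\phi}$, and
$\omega,\bar\omega=\omega_1\pm i\omega_2$. The parameters
$\mu,\omega_1,\omega_2,\xi$ are complex. When $t\notin\TT$, or when $w$ is not
integrable, the $w_k$ are defined by analytic continuation. For this weight
$I_N$ is essentially a $\tau$-function of the sixth Painlev\'e equation \PVI\
\cite{FW04}. Its special cases include the gap probabilities of the circular
unitary ensemble and the diagonal correlations of the square lattice Ising
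model \cite{FW}.

The dependence on $N$ is described by the discrete Painlev\'e equation attached
in Sakai's classification \cite{Sa} to the degeneration
$D^{(1)}_4\to D^{(1)}_5$,
\begin{align}
  g_{n+1}g_n&=t\,\frac{(f_n+1-\alpha_2)(f_n+1-\alpha_0-\alpha_2)}
                      {f_n(f_n+\alpha_3)},\label{dP:a}\\
  f_n+f_{n-1}&=-\alpha_3+\frac{\alpha_1}{g_n-1}+\frac{\alpha_4t}{g_n-t}.
  \label{dP:b}
\end{align}
Here $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$, and each step in $n$
adds $(1,-1,1)$ to $(\alpha_1,\alpha_2,\alpha_4)$. Borodin \cite{Bo} found an
equation of this type for a special case of (\ref{wgt}), and the general case
was treated by B\"acklund transformations in \cite{FW03}. Adler and van
Moerbeke \cite{AvM} obtained recurrences of a different appearance from the
Toeplitz lattice. Forrester and Witte then proved that the reflection
coefficients of the polynomials orthogonal with respect to (\ref{wgt}) are
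carried by explicit transformations into two systems of the form (\ref{dP:a}),
(\ref{dP:b}). This result, \cite[Proposition 4.4]{FW} and
\cite[Proposition 3.4]{FW05}, is stated in full as Proposition \ref{main}
below. Our objective is to prove it by elementary means.

The proof in \cite{FW,FW06,FW05} starts from the Carath\'eodory function and
two families of associated functions. Differential relations are derived for
these and for the polynomials. The four coefficient functions in the relations
are shown to be polynomials, expanded at $0$ and $\infty$, and finally shown to
satisfy bilinear identities at the singular points. The extension to more
singularities \cite{Wi} is made in the same framework. The ladder operator
method \cite{CI}, which has been developed on the circle in \cite{IW,BC} and
applied to analogues of (\ref{wgt}) on the line in \cite{CZ,DZ}, also begins
with differential relations for the polynomials and extracts the difference
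equations from their compatibility. The Pad\'e method \cite{Na} likewise passes
through a pair of linear equations.

We find that the linear equations can be dispensed with. Let $P_n$ be the monic
orthogonal polynomials, and let $\LL_1$, $\LL_2$ denote integration against the
two terms of $zw'/w$ which have poles at $z=-1$ and $z=-1/t$. Then the
variables of the first system are simply
\begin{equation*}
  g_{N+1}=-\frac{\LL_2(z^{-N}P_N^2)}{\LL_1(z^{-N}P_N^2)},\qquad
  f_N=-\frac{\LL_1(z^{1-N}P_NP_{N-1})}{P_N(0)\,I_N/I_{N-1}}.
\end{equation*}
With this description both difference equations are almost immediate, and
integration by parts converts it into the transformation formulae. The
integrals defining $\LL_1,\LL_2$ need not converge, but Lemma \ref{split}
supplies an algebraic substitute which covers all exponents and jumps at once.
The second system follows from the first by the reflection $z\mapsto1/(tz)$.

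Several ingredients are borrowed. Integration by parts against products of
orthogonal polynomials is Freud's method \cite{Fr}, used on the circle by
Magnus \cite{Ma}. Our quantities $x_{n,j},y_{n,j}$ are circular analogues of
the auxiliary integrals $R_n,r_n$ of the ladder operator method \cite{CI,CZ}.
The idea of regrouping a product of four factors comes from the third proof of
\cite[Proposition 3.2]{FW}, where it is applied to values of the coefficient
functions. Division of a functional by a linear factor, with a free point mass,
is the Geronimus transformation, see e.g.~\cite{Mar}. Our contribution is the
observation that, once the masses are chosen as in Lemma \ref{split}, these
ingredients prove the result on their own. We do not revisit the parts of
\cite{FW} which deal with the dependence on $t$, and no result of \cite{FW} is
used in our proofs.

Section \ref{OPS} recalls, with proofs, what we need about orthogonal
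polynomials. In Section \ref{SC} we derive difference equations for any number
of singularities. These are specialised to the weight (\ref{wgt}) in Section
\ref{PVI}, which completes the proof. Two applications are noted in Section
\ref{App}.

\section{Orthogonal Polynomials on the Unit Circle}\label{OPS}

Let $\LL$ be a linear functional on the Laurent polynomials $\CC[z,z^{-1}]$,
with moments $w_k=\LL(z^{-k})$. For an integrable weight we take
\begin{equation*}
  \LL(F)=\int_\TT\frac{dz}{2\pi iz}\,w(z)F(z).
\end{equation*}
Set $I_0=1$ and assume, as in \cite{FW}, that no determinant $I_n$ in
(\ref{Toep}) vanishes. Then there are unique monic polynomials
\begin{equation*}
  P_n=z^n+\ell_nz^{n-1}+\dots+r_n,\qquad
  \bar P_n=z^n+\bar\ell_nz^{n-1}+\dots+\bar r_n
\end{equation*}
such that
\begin{equation}\label{orth}
  \LL\big(z^{-k}P_n(z)\big)=\LL\big(z^k\bar P_n(1/z)\big)=0,
  \qquad 0\le k\le n-1.
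\end{equation}
By Cramer's rule both expressions equal $h_n:=I_{n+1}/I_n$ when $k=n$. The bar
does not denote complex conjugation. The constant terms $r_n,\bar r_n$ are the
reflection coefficients, and we put $v_n=1-r_n\bar r_n$. Thus
$r_0=\bar r_0=1$, $v_0=0$, $r_1=-w_{-1}/w_0$ and $\bar r_1=-w_1/w_0$. We take
$\ell_0=\bar\ell_0=0$, and all quantities with index $-1$ to be zero. In the
notation of \cite{FW}, $P_n=\phi_n/\kappa_n$ and $\ell_n=l_n/\kappa_n$.

Let $\Lambda_n$ be the space of Laurent polynomials
$Q=\sum_{k=-n}^{1}q_kz^k$. The following facts are classical \cite{Sz,Ba}.

\begin{lemma}\label{classical}
For $n\ge0$ we have
\begin{gather}
  \LL(P_nQ)=h_n(q_{-n}-r_{n+1}q_1),\qquad Q\in\Lambda_n,\label{rule}\\
  r_nP_{n+1}=(r_nz+r_{n+1})P_n-r_{n+1}v_nzP_{n-1},\label{ttr}
\end{gather}
and for $n\ge1$
\begin{equation}\label{coef}
  h_n=v_nh_{n-1},\qquad P_n'(0)=r_n\bar\ell_n+v_nr_{n-1}.
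\end{equation}
\end{lemma}

\begin{proof}
The polynomial $P_n^*=z^n\bar P_n(1/z)$ satisfies $\LL(z^{-k}P^*_n)=0$ for
$1\le k\le n$, and $\LL(P_n^*)=h_n$. We have the Szeg\H{o} recurrences
\begin{equation}\label{szego}
  P_{n+1}=zP_n+r_{n+1}P_n^*,\qquad P^*_{n+1}=P_n^*+\bar r_{n+1}zP_n .
\end{equation}
Indeed, in each case the two sides differ by $zR$, where $\deg R<n$ and
$\LL(z^{-k}R)=0$ for $0\le k<n$, and $I_n\ne0$ forces $R=0$. Applying $\LL$ to
the first recurrence gives $\LL(zP_n)=-r_{n+1}h_n$, which with (\ref{orth}) is
(\ref{rule}). Applying it to the second gives $h_{n+1}=v_{n+1}h_n$. The two
recurrences at index $n-1$ imply
\begin{equation*}
  r_nP_n^*=P_n-v_nzP_{n-1},
\end{equation*}
which also holds for $n=0$. Its coefficient of $z$ gives $P_n'(0)$, and
substituting it in the first recurrence gives (\ref{ttr}).
\end{proof}

\section{Regular Semi-classical Weights and Difference Equations}\label{SC}

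Fix distinct non-zero points $z_1,\dots,z_M$ and complex numbers
$a,\rho_1,\dots,\rho_M$. Write
\begin{equation*}
  D=z\frac{d}{dz},\qquad b=\rho_1+\dots+\rho_M-a .
\end{equation*}
The weight $w=z^{-a}\prod_j(z-z_j)^{\rho_j}$ has
$Dw/w=-a+\sum_j\rho_jz/(z-z_j)$. All that we use about it is the corresponding
rule for integration by parts.

\begin{definition}
We call $\LL$ semi-classical with data $(a;z_j,\rho_j)$ if
\begin{equation}\label{pearson}
  \LL\Big((D-a)F+\sum_{j=1}^M\rho_j\frac{zF}{z-z_j}\Big)=0
\end{equation}
for every Laurent polynomial $F$ which vanishes at $z_1,\dots,z_M$.
\end{definition}

We assume this for the rest of the section. The next lemma removes the
restriction on $F$ by giving a meaning to each term $\rho_j\LL(zF/(z-z_j))$.

\begin{lemma}\label{split}
There are linear functionals $\LL_1,\dots,\LL_M$ such that for every Laurent
polynomial $F$
\begin{align}
  \LL_j\big((z-z_j)F\big)&=\rho_j\LL(zF),\label{div}\\
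  \sum_j\LL_j(F)&=\LL\big((a-D)F\big).\label{parts}
\end{align}
\end{lemma}

\begin{proof}
For any constants $\gamma_j$ the functionals
\begin{equation*}
  \LL_j(F)=\rho_j\LL\Big(z\,\frac{F-F(z_j)}{z-z_j}\Big)+\gamma_jF(z_j)
\end{equation*}
satisfy (\ref{div}). By (\ref{pearson}) the two sides of (\ref{parts}) agree
whenever $F(z_1)=\dots=F(z_M)=0$. Their difference is therefore a fixed linear
combination of the values $F(z_j)$, and we choose the $\gamma_j$ to make it
zero.
\end{proof}

We apply these functionals to
\begin{equation*}
  F_n=z^{-n}P_n^2,\qquad G_n=z^{1-n}P_nP_{n-1},
\end{equation*}
and define
\begin{equation}\label{xy}
  x_{n,j}=\frac{\LL_j(F_n)}{h_n},\qquad
  y_{n,j}=-\frac{\LL_j(G_n)}{r_nh_{n-1}},\qquad y_{0,j}=0 .
\end{equation}
Whenever $y_{n,j}$ appears it is understood that $r_n\ne0$. The property
(\ref{div}) alone gives two relations at each singular point.

\begin{proposition}\label{local}
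For each $j$,
\begin{align}
  r_n^2\,y_{n,j}(y_{n,j}-\rho_j)&=z_jv_n\,x_{n,j}x_{n-1,j},&&n\ge1,
  \label{prod}\\
  y_{n+1,j}+y_{n,j}&=\rho_j-\Big(\frac{z_j}{r_{n+1}}+\frac1{r_n}\Big)x_{n,j},
  &&n\ge0.\label{sum}
\end{align}
\end{proposition}

\begin{proof}
Any $Q\in\Lambda_n$ can be written as $Q(z_j)+(z-z_j)\tilde Q$, where
$z\tilde Q$ involves only the powers $z^{1-n},\dots,z$ and has $q_1$ as its
coefficient of $z$. So (\ref{div}) and (\ref{rule}) give
\begin{equation*}
  \LL_j(P_nQ)=Q(z_j)\LL_j(P_n)-\rho_jq_1r_{n+1}h_n .
\end{equation*}
Put $p_n=z_j^{-n}P_n(z_j)$ and $e_n=\LL_j(P_n)$. We use this formula once for
$F_n$, and twice for $G_n$, which has both $P_n$ and $P_{n-1}$ as factors:
\begin{equation*}
  \LL_j(F_n)=p_ne_n,\qquad \LL_j(G_n)=p_{n-1}e_n,\qquad
  \LL_j(G_n)+\rho_jr_nh_{n-1}=z_jp_ne_{n-1}.
\end{equation*}
The product of the last two is
$z_j(p_ne_n)(p_{n-1}e_{n-1})=z_j\LL_j(F_n)\LL_j(F_{n-1})$. After division by
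$h_{n-1}^2$ this is (\ref{prod}).

Next multiply (\ref{ttr}) by $z^{-n}P_n$ to obtain
\begin{equation*}
  r_nG_{n+1}=r_nzF_n+r_{n+1}F_n-r_{n+1}v_nG_n .
\end{equation*}
By (\ref{div}) and (\ref{rule}),
$\LL_j(zF_n)=h_n(z_jx_{n,j}-\rho_jr_{n+1})$. Applying $\LL_j$ and dividing by
$r_nr_{n+1}h_n$ therefore gives (\ref{sum}).
\end{proof}

The property (\ref{parts}) relates the different singular points to each other
and to the coefficients of the polynomials.

\begin{proposition}\label{global}
For $n\ge0$,
\begin{equation}\label{xsum}
  \sum_jx_{n,j}=(n+a)r_n,\qquad \sum_jz_jx_{n,j}=(n+1+b)r_{n+1},
\end{equation}
and for $n\ge1$,
\begin{align}
  \sum_jy_{n,j}&=-n,\label{ysum:0}\\
  \sum_jz_jy_{n,j}&=\ell_n-(n+1+b)v_n\frac{r_{n+1}}{r_n},\label{ysum:+}\\
  \sum_jz_j^{-1}y_{n,j}&=\bar\ell_n-(n-1+a)v_n\frac{r_{n-1}}{r_n}.
  \label{ysum:-}
\end{align}
\end{proposition}

\begin{proof}
The product rule gives
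\begin{align*}
  DF_n&=P_n\cdot z^{-n}(2D-n)P_n,\\
  D(zF_n)&=P_n\cdot z^{1-n}(2D+1-n)P_n,\\
  DG_n&=P_n\cdot D(z^{1-n}P_{n-1})+P_{n-1}\cdot z^{1-n}DP_n,\\
  D(zG_n)&=P_n\cdot(D+n)(z^{2-n}P_{n-1})+P_{n-1}\cdot z^{2-n}(D-n)P_n,\\
  D(G_n/z)&=P_n\cdot D(z^{-n}P_{n-1})+P_{n-1}\cdot z^{-n}DP_n .
\end{align*}
Every term has the form $P_k\cdot Q$ with $Q\in\Lambda_k$, so by (\ref{rule})
only the two extreme coefficients of $Q$ matter. We read off
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
  F&\LL(F)&\LL(DF)\\ \hline
  F_n&r_nh_n&-nr_nh_n\\
  zF_n&-r_{n+1}h_n&-(n+1)r_{n+1}h_n\\
  G_n&0&-nr_nh_{n-1}\\
  zG_n&-r_{n+1}h_n&-(n+1)r_{n+1}h_n+\ell_nr_nh_{n-1}\\
  G_n/z&r_{n-1}h_n&-nr_{n-1}h_n+P_n'(0)h_{n-1}
\end{array}
\end{equation*}
The first and third rows, inserted in (\ref{parts}), give the first equation of
(\ref{xsum}) and (\ref{ysum:0}). By (\ref{div}) we have
$z_j\LL_j(F)=\LL_j(zF)-\rho_j\LL(zF)$, and so by (\ref{parts})
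\begin{equation*}
  \sum_jz_j\LL_j(F)=-\LL\big((b+D)(zF)\big).
\end{equation*}
The second and fourth rows now give the second equation of (\ref{xsum}) and
(\ref{ysum:+}). Finally $\LL(G_n)=0$, so (\ref{div}) shows that
$z_j^{-1}\LL_j(G_n)=\LL_j(G_n/z)$. Thus (\ref{ysum:-}) follows from
(\ref{parts}), the last row and (\ref{coef}).
\end{proof}

\begin{remark}
For any $M$, equations (\ref{prod}), (\ref{sum}) and (\ref{xsum}) form a closed
first order system, provided the divisions involved are possible. Given $r_n$,
$x_{n-1,j}$ and $y_{n,j}$, equation (\ref{prod}) determines the products
$v_nx_{n,j}$. Then (\ref{xsum}) determines $v_n$ and $r_{n+1}$, and
(\ref{sum}) determines $y_{n+1,j}$.
\end{remark}

\section{Three Singularities: the \PVI\ System}\label{PVI}

Let $t\ne0,1$. The weight (\ref{wgt}) has a singularity at the origin and
$M=2$ others, with
\begin{equation}\label{data}
  z_1=-1,\quad z_2=-1/t,\quad \rho_1=2\omega_1,\quad \rho_2=2\mu,\quad
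  a=\mu+\omega,\quad b=\mu+\bar\omega .
\end{equation}

\begin{lemma}\label{isSC}
The functional of the weight (\ref{wgt}) is semi-classical with the data
(\ref{data}).
\end{lemma}

\begin{proof}
It is enough to check (\ref{pearson}) for $F=z^k(1+z)(1+tz)$,
$k\in\mathbb Z$. First let $t\in\TT$ and $\Re\rho_1,\Re\rho_2>-1$. On each of
the two arcs of $\TT$ joining $z_1$ and $z_2$, the weight is a constant
multiple of a branch of $z^{-a}(z-z_1)^{\rho_1}(z-z_2)^{\rho_2}$, and $Fw$
tends to zero at both ends. Hence $\int D(Fw)\,dz/z=0$ on each arc, and the sum
of these two equations is (\ref{pearson}). For each $k$ this is a linear
relation between three moments, with coefficients polynomial in
$t,\mu,\omega_1,\omega_2$, so it survives analytic continuation.
\end{proof}

We can now prove the result of Forrester and Witte. Each formula is asserted
for all $N\ge1$ for which it is defined, that is, for which no denominator in
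it or in the definition of its variables vanishes.

\begin{proposition}\label{main}
Let $\LL$ be the functional of the weight (\ref{wgt}), or any semi-classical
functional with the data (\ref{data}), and suppose that no $I_n$ vanishes. The
variables
\begin{align}
  g_N&=t\,\frac{(N-1+a)r_{N-1}+(N+b)r_N}{(N-1+a)r_{N-1}+(N+b)tr_N},
  \label{g}\\
  f_N&=\frac1{1-t}\Big[t\ell_N-N-(N+1+b)(1-r_N\bar r_N)\,t\,
       \frac{r_{N+1}}{r_N}\Big]\label{f}
\end{align}
satisfy the discrete Painlev\'e system
\begin{align}
  g_{N+1}g_N&=t\,\frac{(f_N+N)(f_N+N+2\mu)}{f_N(f_N-2\omega_1)},\label{I:a}\\
  f_N+f_{N-1}&=2\omega_1+\frac{N-1+a}{g_N-1}+\frac{(N+b)t}{g_N-t},\label{I:b}
\end{align}
with the initial conditions
\begin{equation*}
  f_0=0,\qquad g_1=t\,\frac{a+(1+b)r_1}{a+(1+b)tr_1}.
\end{equation*}
Likewise the variables
\begin{align}
  \bar g_N&=\frac{(N-1+b)\bar r_{N-1}+(N+a)t^{-1}\bar r_N}
                 {(N-1+b)\bar r_{N-1}+(N+a)\bar r_N},\label{gbar}\\
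  \bar f_N&=\frac1{1-t}\Big[Nt-t\ell_N+(N-1+b)(1-r_N\bar r_N)\,t\,
       \frac{\bar r_{N-1}}{\bar r_N}\Big]\label{fbar}
\end{align}
satisfy
\begin{align}
  \bar g_{N+1}\bar g_N&=t^{-1}
     \frac{(\bar f_N+N)(\bar f_N+N+2\omega_1)}{\bar f_N(\bar f_N-2\mu)},
  \label{II:a}\\
  \bar f_N+\bar f_{N-1}&=2\mu+\frac{N+a}{\bar g_N-1}
     +\frac{(N-1+b)t^{-1}}{\bar g_N-t^{-1}},\label{II:b}
\end{align}
with the initial conditions
\begin{equation*}
  \bar f_0=0,\qquad
  \bar g_1=\frac{b+(1+a)t^{-1}\bar r_1}{b+(1+a)\bar r_1}.
\end{equation*}
\end{proposition}

\begin{proof}
We first identify the variables. Solving the two linear equations (\ref{xsum})
at $n=N-1$ shows that $(1-t)x_{N-1,1}$ is the denominator of (\ref{g}), and
that $-(1-t)x_{N-1,2}$ is its numerator, including the factor $t$. Solving
(\ref{ysum:0}) and (\ref{ysum:+}) for $y_{N,1}$ gives (\ref{f}). Thus
\begin{equation}\label{ident}
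  g_N=-\frac{x_{N-1,2}}{x_{N-1,1}},\qquad y_{N,1}=f_N,\qquad y_{N,2}=-f_N-N .
\end{equation}
Equation (\ref{I:a}) is now the quotient of (\ref{prod}) for $j=2$ by
(\ref{prod}) for $j=1$. In terms of $g_N$, the equations (\ref{xsum}) read
\begin{equation}\label{xg}
  (1-g_N)x_{N-1,1}=(N-1+a)r_{N-1},\qquad (g_N-t)x_{N-1,1}=(N+b)tr_N .
\end{equation}
These turn (\ref{sum}) for $j=1$, $n=N-1$, namely
\begin{equation*}
  f_N+f_{N-1}=2\omega_1-\frac{x_{N-1,1}}{r_{N-1}}+\frac{x_{N-1,1}}{r_N},
\end{equation*}
into (\ref{I:b}). The initial conditions are $y_{0,1}=0$ and the case $N=1$ of
(\ref{g}). This proves the first system. Using (\ref{ysum:-}) in place of
(\ref{ysum:+}) we also obtain a second expression for $f_N$,
\begin{equation}\label{f2}
  (1-t)f_N=Nt-\bar\ell_N+(N-1+a)v_N\frac{r_{N-1}}{r_N}.
\end{equation}

For the second system put $\hat\LL(F)=\LL\big(F(1/(tz))\big)$. The substitution
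$z\mapsto1/(tz)$ exchanges $z_1$ and $z_2$, changes $D$ to $-D$, and changes
$z/(z-z_j)$ to $1-z/(z-z_{3-j})$. So $\hat\LL$ satisfies (\ref{pearson}) with
the same $t$ and with
\begin{equation*}
  a\leftrightarrow b,\qquad \omega_1\leftrightarrow\mu .
\end{equation*}
Its moments are $t^kw_{-k}$, so it has the same determinants $I_n$. By
(\ref{orth}) its polynomials are $t^{-n}\bar P_n(tz)$ and $t^nP_n(z/t)$. Hence
passing from $\LL$ to $\hat\LL$ replaces
\begin{equation}\label{refl}
  (r_n,\bar r_n,\ell_n,\bar\ell_n)\quad\text{by}\quad
  (t^{-n}\bar r_n,\;t^nr_n,\;t^{-1}\bar\ell_n,\;t\ell_n).
\end{equation}
By (\ref{g}) and (\ref{f2}), the variables $g_N,f_N$ belonging to $\hat\LL$ are
therefore $t\bar g_N,\bar f_N$. The first system for $\hat\LL$ is thus
(\ref{II:a}), (\ref{II:b}), with the stated initial conditions.
\end{proof}

\begin{remark}
The first system is (\ref{dP:a}), (\ref{dP:b}) with
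\begin{equation*}
  (\alpha_0,\dots,\alpha_4)=(-2\mu,\;N-1+a,\;1-N,\;-2\omega_1,\;N+b).
\end{equation*}
The second is the same equation with $t^{-1}$ in place of $t$ and
\begin{equation*}
  (\alpha_0,\dots,\alpha_4)=(-2\omega_1,\;N+a,\;1-N,\;-2\mu,\;N-1+b).
\end{equation*}
\end{remark}

The transformations can be inverted, so that either system alone determines the
reflection coefficients and the average (\ref{Toep}).

\begin{corollary}
Whenever the terms are defined,
\begin{gather*}
  \frac{r_N}{r_{N-1}}=\frac{(N-1+a)(g_N-t)}{(N+b)\,t\,(1-g_N)},\\
  \frac{I_{N+1}I_{N-1}}{I_N^2}=1-r_N\bar r_N
  =\frac{f_N(f_N-2\omega_1)(g_{N+1}-1)(g_N-t)}{t(N+a)(N+b)} .
\end{gather*}
These formulae remain true when $g_n,f_n$ are replaced by $t\bar g_n,\bar f_n$,
together with $a\leftrightarrow b$, $\omega_1\leftrightarrow\mu$ and
(\ref{refl}).
\end{corollary}

\begin{proof}
The first formula is the quotient of the equations (\ref{xg}). For the second,
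$h_N/h_{N-1}=v_N$ by (\ref{coef}). Now multiply (\ref{prod}) for $j=1$, $n=N$
by $(g_{N+1}-1)(g_N-t)$, and use the first equation of (\ref{xg}) at $N+1$ and
the second at $N$. The last statement is the same result for $\hat\LL$.
\end{proof}

\section{Applications}\label{App}

\subsection{Coupled Recurrences for the Reflection Coefficients}

The following recurrences are the ones identified in \cite[Section 4]{FW} with
those of Adler and van Moerbeke \cite{AvM}. They are a by-product of having two
expressions for $f_N$.

\begin{corollary}
Suppose that no $r_n$ or $\bar r_n$ vanishes, and set
\begin{align*}
  A_N&=\frac{v_N}{r_N}\big[(N+1+b)tr_{N+1}+(N-1+a)r_{N-1}\big],\\
  \bar A_N&=\frac{v_N}{\bar r_N}
     \big[(N+1+a)\bar r_{N+1}+(N-1+b)t\bar r_{N-1}\big].
\end{align*}
Then for $N\ge1$ we have $A_N=\bar A_N$ and
\begin{equation*}
  A_N-\bar A_{N-1}=\bar A_N-A_{N-1}
  =tr_N\bar r_{N-1}+\bar r_Nr_{N-1}-t-1 .
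\end{equation*}
\end{corollary}

\begin{proof}
Equating (\ref{f}) and (\ref{f2}) gives a relation due to Magnus \cite{Ma},
\begin{equation*}
  A_N=t\ell_N+\bar\ell_N-N(1+t),
\end{equation*}
which is trivially true at $N=0$ also. Passing to $\hat\LL$ changes the
left-hand side to $\bar A_N$ and fixes the right-hand side. It remains to note
that $\ell_N-\ell_{N-1}=r_N\bar r_{N-1}$ and
$\bar\ell_N-\bar\ell_{N-1}=\bar r_Nr_{N-1}$, by (\ref{szego}).
\end{proof}

\subsection{Gap Probabilities}

When $\mu=\omega_1=\omega_2=0$, the average $I_N$ generates the probabilities
for the number of eigenvalues in the arc $(\pi-\phi,\pi)$. Here
$\rho_1=\rho_2=0$, and only the point masses of Lemma \ref{split} remain.
Evaluating the right-hand side of (\ref{parts}) gives
\begin{equation*}
  \LL_1(F)=\frac{\xi}{2\pi i}F(-1),\qquad \LL_2(F)=-\frac{\xi}{2\pi i}F(-1/t).
\end{equation*}
For $\xi\ne0$ it follows from (\ref{ident}) that
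\begin{equation*}
  g_{N+1}=t^N\,\frac{P_N(-1/t)^2}{P_N(-1)^2}.
\end{equation*}
In particular $g_1=1$, so that (\ref{I:b}) contains the indeterminate term
$0/0$ at $N=1$. Equation (\ref{sum}) is free of this defect and supplies the
starting value
\begin{equation*}
  f_1=\frac{\xi}{2\pi i\,w_0}\Big(\frac1{r_1}-1\Big).
\end{equation*}

\end{document}
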